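\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cov}[1]{[\![#1]\!]}

\begin{document}

\title[A short proof of the BDG inequalities in UMD spaces]{A short proof of the Burkholder--Davis--Gundy inequalities in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaroslavtsev proved that every local martingale $M$ with values in a UMD Banach space $X$ and with $M_0=0$ has a covariation bilinear form $\cov{M}_t$, and that
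\[
\E\sup_{0\le s\le t}\|M_s\|^p\eqsim_{p,X}\E\,\gamma(\cov{M}_t)^p,\qquad 1\le p<\infty,
\]
where $\gamma(V)$ is the $L^2$-norm of a Gaussian vector with covariance $V$. We give a short proof that starts from the definition of the UMD property and uses no other result on the geometry of Banach spaces. The main observation is that the laws of the Gaussian sums of the increments of $M$ converge in the Wasserstein distance. This produces $\cov{M}_t$ and $\gamma(\cov{M}_t)$ together. It also shows that the Riemann sums for vector-valued covariations converge in norm, which answers a question from Yaroslavtsev's paper.
\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Burkholder, Davis, and Gundy \cite{BDG} measure a real-valued martingale by its quadratic variation: if $M_0=0$ and $1\le p<\infty$, then
\[
\E\sup_{0\le s\le t}|M_s|^p\eqsim_p\E[M]_t^{p/2},\qquad t\ge0.
\]
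The same formula holds in Hilbert spaces (see \cite{KS}). Veraar and Yaroslavtsev \cite{VY} obtained a version for UMD Banach function spaces and $p>1$, with the quadratic variation computed pointwise. For stochastic integrals against Brownian motion, van Neerven, Veraar, and Weis \cite{NVW} showed that a Gaussian norm is the right substitute in every UMD space.

The general case was settled by Yaroslavtsev \cite{Y}. Let $X$ be a real Banach space. A \emph{covariation bilinear form} of an $X$-valued local martingale $M$ at time $t$ is a random bounded bilinear form $\cov{M}_t$ on $X^*\times X^*$ such that, for all $x^*,y^*\in X^*$,
\begin{equation}\label{eq:cov}
\cov{M}_t(x^*,y^*)=[\langle M,x^*\rangle,\langle M,y^*\rangle]_t\quad\text{a.s.}
\end{equation}
The \emph{Gaussian characteristic} of a bilinear form $V$ is $\gamma(V):=(\E\|\xi\|^2)^{1/2}$, where $\xi$ is a centered $X$-valued Gaussian random variable with covariance $V$. The law of $\xi$ is determined by $V$. If there is no such $\xi$, then $\gamma(V):=\infty$.

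\begin{theorem}[Yaroslavtsev]\label{thm:intro}
Suppose that $X$ is a UMD Banach space, $M$ is an $X$-valued local martingale with $M_0=0$, and $t\ge0$. Then $\cov{M}_t$ exists, and for every $1\le p<\infty$
\[
\E\sup_{0\le s\le t}\|M_s\|^p\eqsim_{p,X}\E\,\gamma(\cov{M}_t)^p .
\]
\end{theorem}

The only earlier proof we know is the one in \cite{Y}. Its discrete part combines Burkholder's maximal inequality for martingale transforms \cite{Bu86}, the finite cotype of UMD spaces, the Maurey--Pisier comparison of Gaussian and Rademacher sums \cite{MP}, and the Kahane--Khinchin inequalities. To reach continuous time it develops a calculus for $\gamma(\cdot)$, including an extension to indefinite forms. It then uses the $L^{p/2}$-convergence of scalar quadratic sums \cite{BDG,Dol}, and the reflexivity and duality of UMD spaces.

The proof below uses none of these results. Besides the UMD inequality in $L^2$ and basic martingale theory, it relies on two textbook facts: the Wasserstein space is complete, and scalar quadratic sums converge in probability.

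Let us describe the steps. As in \cite{Y}, we begin in discrete time. In Section \ref{sec:discrete} one application of the UMD inequality to a coin tossing martingale bounds Gaussian sums by Rademacher sums, which settles the case $p=2$. A single extrapolation lemma then gives the same tail estimate in both directions.

Sections \ref{sec:gauss} and \ref{sec:prelim} fix notation for Gaussian measures and martingales. In Section \ref{sec:cont} we freeze a path of $M$ and consider the law of
\[
\sum_n\gamma_n(M_{t_n}-M_{t_{n-1}}),
\]
where the $\gamma_n$ are independent standard Gaussians. These random measures converge in the Wasserstein distance as the mesh tends to $0$. This is immediate in finite dimensions, and it extends to $X$ by density because the sum is linear in $M$. The limit has covariance $\cov{M}_t$ and second moment $\gamma(\cov{M}_t)^2$, so no separate study of $\gamma(\cdot)$ is needed. The tail estimate supplies its own uniform integrability, so it passes to the limit, where it gives all $p$ at once. Section \ref{sec:ram} contains the consequence for Riemann sums.

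Several of the tools are classical. Lemma \ref{lem:extra} belongs to the extrapolation theory of \cite{BG,BDG}. Its proof joins a variant of Davis's decomposition \cite{Dav} (compare \cite{Gar} and \cite[Theorem 2.1]{FZ}) with Lenglart's stopping argument \cite{Len}. Lemma \ref{lem:GN} is the Garsia--Neveu lemma (see \cite{Gar,LLP}). The martingale in Lemma \ref{lem:coin} is a form of the double-or-nothing example, familiar from Burkholder's work, of a bounded martingale with an unbounded transform. A related approximation scheme, for decoupled tangent martingales and convergence in distribution, appears in \cite[Section 10]{Y2}. Our contribution is the Wasserstein argument and the direct route to the theorem that it opens.

\section{The inequalities in discrete time}\label{sec:discrete}

A Banach space $X$ has the \emph{UMD property} if there is a constant $\beta\ge1$ such that
\begin{equation}\label{eq:UMD}
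\Bigl\|\sum_n\varepsilon_nd_n\Bigr\|_2\le\beta\Bigl\|\sum_nd_n\Bigr\|_2
\end{equation}
for all finite martingale difference sequences $(d_n)$ in $L^2(\Omega;X)$ and all signs $\varepsilon_n=\pm1$. Any exponent in $(1,\infty)$ defines the same class \cite[Chapter 4]{HNVW}. From now on $X$ is UMD and
\[
C:=256\beta^2.
\]
We write $\|\cdot\|_p$ for the $L^p$-norm over all the randomness present. Independent standard Gaussians $(\gamma_n)$ and independent random signs $(r_n)$ are defined on an auxiliary probability space. For $x=(x_1,\dots,x_N)\in X^N$ put
\[
m(x):=\max_{n\le N}\|x_1+\dots+x_n\|,\qquad
g(x):=\Bigl(\E_\gamma\Bigl\|\sum_{n=1}^N\gamma_nx_n\Bigr\|^2\Bigr)^{1/2},
\]
and let $x^n:=(x_1,\dots,x_n,0,\dots,0)$, with $x^0:=0$. A norm $U$ on $X^N$ will be called \emph{admissible} if for all $x$ and $n$
\[
U(x^n)\le U(x),\qquad \|x_n\|\le2U(x),\qquad U(x)\le\sum_{k=1}^N\|x_k\|.
\]
In that case $n\mapsto U(x^n)$ is nondecreasing. Both $m$ and $g$ are admissible; for $g$ the first two conditions follow from the conditional Jensen inequality.

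\begin{theorem}\label{thm:discrete}
Let $d=(d_n)_{n=1}^N$ be an $X$-valued martingale difference sequence, and let $(u,v)$ be either $(m(d),g(d))$ or $(g(d),m(d))$. Then
\begin{equation}\label{eq:tail}
\E(u-\lambda)^+\le C\,\E\,v\one_{\{u>\lambda\}},\qquad\lambda\ge0.
\end{equation}
In particular, $\E u\le C\,\E v$.
\end{theorem}

The proof rests on two lemmas. In the first we use the contraction principle: if $|a_n|\le|b_n|$ for all $n$, then $\|\sum r_na_nx_n\|_2\le\|\sum r_nb_nx_n\|_2$. It holds because a convex function on a box attains its maximum at a vertex.

\begin{lemma}\label{lem:coin}
For every $x\in X^N$ we have $g(x)\le4\beta\|\sum_nr_nx_n\|_2$.
\end{lemma}

\begin{proof}
For each $n$, independently of each other and of the signs, toss a fair coin until the first tail. Let $K_n$ be the number of tosses, so that $\Prob(K_n>k)=2^{-k}$ for $k=0,1,\dots$. Define
\[
(\delta_{n,k})_{k\ge0}:=(2,1,\dots,1,-1,0,0,\dots),
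\]
with the entry $-1$ in position $k=K_n$. This sequence has sum $K_n$. The partial sums of $\sum_k(-1)^k\delta_{n,k}$ alternate between $2$ and $1$ and end at $0$ or $3$, so they lie in $[0,3]$.

The variables $D_k:=\sum_nr_n\delta_{n,k}x_n$, $k\ge0$, are martingale differences: reveal the signs at time $0$ and the $k$th tosses at time $k$. By \eqref{eq:UMD} and the contraction principle, applied conditionally on the tosses,
\[
\Bigl\|\sum_{k\le j}D_k\Bigr\|_2\le\beta\Bigl\|\sum_{k\le j}(-1)^kD_k\Bigr\|_2\le3\beta\Bigl\|\sum_nr_nx_n\Bigr\|_2 .
\]
Letting $j\to\infty$, Fatou's lemma gives $\|\sum r_nK_nx_n\|_2\le3\beta\|\sum r_nx_n\|_2$.

Finally, $\Prob(|\gamma_n|>4k/3)\le e^{-8k^2/9}\le\Prob(K_n>k)$ for all integers $k\ge0$. Hence we may realize $(\gamma_n,K_n)$ as independent pairs, independent of the signs, with $|\gamma_n|\le\frac43K_n$. By symmetry and contraction,
\[
g(x)=\Bigl\|\sum_nr_n\gamma_nx_n\Bigr\|_2\le\frac43\Bigl\|\sum_nr_nK_nx_n\Bigr\|_2\le4\beta\Bigl\|\sum_nr_nx_n\Bigr\|_2.\qedhere
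\]
\end{proof}

\begin{lemma}\label{lem:extra}
Let $U,V$ be admissible norms and $\kappa\ge1$. Suppose that $\|U(e)\|_2\le\kappa\|V(e)\|_2$ for all bounded martingale difference sequences $e=(e_n)_{n=1}^N$. Then every martingale difference sequence $d=(d_n)_{n=1}^N$ satisfies
\[
\E(U(d)-\lambda)^+\le64\kappa\,\E\,V(d)\one_{\{U(d)>\lambda\}},\qquad\lambda\ge0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $\E U(d)\le31\kappa\,\E V(d)$.} Write $\E_n$ for the conditional expectation at time $n$. Put $a_n:=V(d^n)$ and, with $0/0:=0$,
\[
y_n:=\frac{a_{n-1}}{a_n}\,d_n,\qquad e_n:=y_n-\E_{n-1}y_n.
\]
Since $\|d_n\|\le2a_n$, we have $\|y_n\|\le2a_{n-1}$ and $\|d_n-y_n\|\le2(a_n-a_{n-1})$. Moreover, $d_n-e_n=(d_n-y_n)-\E_{n-1}(d_n-y_n)$. Therefore
\begin{equation}\label{eq:davis}
\|e_n\|\le4a_{n-1},\qquad\E\sum_n\|d_n-e_n\|\le4\,\E V(d).
\end{equation}
The sequence $A_n:=V(e^{n-1})+4a_{n-1}$ is predictable and nondecreasing. By \eqref{eq:davis} it dominates $V(e^n)$, and $\E A_N\le\E V(e)+4\,\E V(d)\le9\,\E V(d)$.

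For $\lambda>0$ consider the bounded martingale differences $\tilde e_n:=\one_{\{A_n\le\lambda\}}e_n$. We have $V(\tilde e)\le A_N\wedge\lambda$, and $\tilde e=e$ on $\{A_N\le\lambda\}$. Chebyshev's inequality and the hypothesis give
\[
\Prob(U(e)>\kappa\lambda)\le\Prob(A_N>\lambda)+\lambda^{-2}\,\E(A_N\wedge\lambda)^2.
\]
Integrating over $\lambda>0$ yields $\E U(e)\le3\kappa\,\E A_N\le27\kappa\,\E V(d)$. The claim now follows from \eqref{eq:davis}.

\emph{Step 2: the tail estimate.} Let $\sigma$ be the first $n$ with $U(d^n)>\lambda$, with $\sigma:=\infty$ if there is none. Then $\{\sigma\le N\}=\{U(d)>\lambda\}$. The martingale differences $d'_n:=\one_{\{\sigma<n\}}d_n$ vanish off this event. On it $d'=d-d^\sigma$, so
\[
U(d)-\lambda\le\|d_\sigma\|+U(d')\le2V(d)+U(d'),\qquad V(d')\le2V(d).
\]
Step 1 applied to $d'$ gives the assertion with the constant $2+62\kappa\le64\kappa$.
\end{proof}

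\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $e$ be a bounded martingale difference sequence. Averaging \eqref{eq:UMD} over the signs shows that $\|\sum e_n\|_2$ and $\|\sum r_ne_n\|_2$ agree up to a factor $\beta$. Since $(\gamma_n)$ has the law of $(r_n|\gamma_n|)$, Jensen's inequality gives $\sqrt{2/\pi}\,\|\sum r_nx_n\|_2\le g(x)$ for $x\in X^N$. By Doob's inequality and Lemma \ref{lem:coin},
\[
\|m(e)\|_2\le2\beta\Bigl\|\sum_nr_ne_n\Bigr\|_2\le3\beta\|g(e)\|_2,\qquad
\|g(e)\|_2\le4\beta^2\|m(e)\|_2.
\]
So Lemma \ref{lem:extra} applies to both $(m,g)$ and $(g,m)$ with $\kappa=4\beta^2$.
\end{proof}

\begin{corollary}\label{cor:weak}
If $d$ is as in Theorem \ref{thm:discrete} and $\E\|\sum_nd_n\|\le\delta^2$ with $0<\delta\le1$, then $\E(g(d)\wedge1)\le3C\delta$.
\end{corollary}

\begin{proof}
Let $f_n:=d_1+\dots+d_n$. Let $\sigma$ be the first $n$ with $\|f_n\|>\delta$, or $N$ if there is none. Doob's weak type inequality gives $\Prob(d^\sigma\ne d)\le\delta$. Also $\E\,m(d^\sigma)\le\delta+\E\|f_\sigma\|\le2\delta$. Hence $\E(g(d)\wedge1)\le\delta+\E\,g(d^\sigma)\le\delta+2C\delta$.
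\end{proof}

\section{Gaussian measures}\label{sec:gauss}

In this section $X$ is separable. Let $\mathcal P_2(X)$ be the set of Borel probability measures $\mu$ on $X$ for which $|\mu|:=(\int\|x\|^2\ud\mu)^{1/2}$ is finite. The \emph{Wasserstein distance} is
\[
W(\mu,\nu):=\inf\{\|\xi-\eta\|_2:\ \xi\text{ has law }\mu,\ \eta\text{ has law }\nu\}.
\]
We use the fact that $(\mathcal P_2(X),W)$ is a complete separable metric space \cite[Theorem 6.18]{Vil}. Note that $|\mu|=W(\mu,\delta_0)$ is continuous in $\mu$. For $x\in X^N$ let $G(x)$ be the law of $\sum_n\gamma_nx_n$. Directly from the definitions,
\begin{equation}\label{eq:G}
|G(x)|=g(x),\qquad W(G(x),G(y))\le g(x-y),\qquad x,y\in X^N.
\end{equation}

\begin{lemma}\label{lem:W}
Let $Z$ be a Banach space and $B:X\times X\to Z$ a bounded bilinear map.
\begin{enumerate}
\item[(i)] The map $\mu\mapsto B[\mu]:=\int B(x,x)\ud\mu(x)$ is continuous on $\mathcal P_2(X)$, and $B[G(x)]=\sum_nB(x_n,x_n)$.
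\item[(ii)] A $W$-limit of centered Gaussian measures is centered Gaussian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound $\|B(\xi,\xi)-B(\eta,\eta)\|\le\|B\|\,\|\xi-\eta\|(\|\xi\|+\|\eta\|)$ and the Cauchy--Schwarz inequality give
\[
\|B[\mu]-B[\nu]\|\le\|B\|\,W(\mu,\nu)(|\mu|+|\nu|).
\]
The formula for $B[G(x)]$ holds because the $\gamma_n$ are orthonormal.

(ii) Centered Gaussian measures are characterized by the identities
\[
\int e^{i\langle x,x^*\rangle}\ud\mu=\exp\Bigl(-\frac12\int\langle x,x^*\rangle^2\ud\mu\Bigr),\qquad x^*\in X^*.
\]
Both sides are continuous in $\mu$: the left one because its integrand is Lipschitz, and the right one by (i).
\end{proof}

\section{Preliminaries on continuous-time martingales}\label{sec:prelim}

The filtration $(\F_s)_{s\ge0}$ satisfies the usual conditions, and local martingales are c\`adl\`ag and start at $0$. Outside a null set, such a process takes its values in a separable closed subspace. This subspace inherits \eqref{eq:UMD}, and Gaussian measures on it are Gaussian measures on $X$. We therefore assume that $X$ is separable.

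Fix $t>0$ (the case $t=0$ is trivial) and write $M^*:=\sup_{s\le t}\|M_s\|$. Every local martingale $M$ admits stopping times $\tau_k\uparrow\infty$ such that
\begin{equation}\label{eq:loc}
M^{\tau_k}\text{ is a martingale and }\E(M^{\tau_k})^*<\infty.
\end{equation}
Indeed, take the minimum of a localizing sequence and $\inf\{s:\|M_s\|>k\}$. Then $(M^{\tau_k})^*\le k+\|M_{\tau_k\wedge t}\|$.

Fix also a sequence of partitions of $[0,t]$ with mesh tending to $0$. If the $j$th partition is $0=t_0<\dots<t_N=t$, put
\[
\Delta_jM:=(M_{t_n}-M_{t_{n-1}})_{n=1}^N.
\]
By right continuity, $m(\Delta_jM)\to M^*$ pointwise. For real-valued local martingales $L$ and $L'$ we have, by \cite[Theorem I.4.47]{JS},
\begin{equation}\label{eq:scalar}
\sum_n(\Delta_jL)_n(\Delta_jL')_n\to[L,L']_t\quad\text{in probability.}
\end{equation}

\section{The inequalities in continuous time}\label{sec:cont}

We prove Theorem \ref{thm:intro} in the following explicit form. The norms in it are allowed to be infinite.

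\begin{theorem}\label{thm:main}
Let $M$ be an $X$-valued local martingale with $M_0=0$. Then $\cov{M}_t$ exists, $\Gamma:=\gamma(\cov{M}_t)$ is finite a.s., and for all $1\le p<\infty$
\begin{equation}\label{eq:main}
(Cp)^{-1}\|\Gamma\|_p\le\|M^*\|_p\le Cp\,\|\Gamma\|_p .
\end{equation}
\end{theorem}

We first construct the Gaussian measure behind $\Gamma$. By \eqref{eq:G} the map $G$ is continuous, so each $G(\Delta_jM)$ is a random element of $\mathcal P_2(X)$.

\begin{proposition}\label{prop:conv}
For every $X$-valued local martingale $M$, the measures $G(\Delta_jM)$ converge in probability, with respect to $W$, to a random centered Gaussian measure $\mu^M$.
\end{proposition}

\begin{proof}
By completeness and Lemma \ref{lem:W}(ii), it is enough to show that the sequence is Cauchy in probability.

\emph{Step 1: finite dimensional range.} Let $M=\sum_{a=1}^kL^az_a$ with $z_a\in X$ and real-valued martingales $L^a$. Let $Q_j$ be the $k\times k$ matrix with entries $\sum_n(\Delta_jL^a)_n(\Delta_jL^b)_n$. Comparing covariances, we see that $G(\Delta_jM)=G(w)$, where $w_b:=\sum_a(Q_j^{1/2})_{ab}z_a$ for $b=1,\dots,k$. This is a continuous function of $Q_j$, and $Q_j$ converges in probability by \eqref{eq:scalar}.

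\emph{Step 2: martingales.} Let $M$ be a martingale and $0<\delta\le1$. Choose an $\F_t$-measurable simple function $\xi$ with $\E\|M_t-\xi\|\le\delta^2/2$, and put
\[
L_s:=\E(\xi|\F_s)-\E(\xi|\F_0).
\]
Step 1 applies to $L$. Since $\E(M_t|\F_0)=0$, we have $\E\|M_t-L_t\|\le\delta^2$. By \eqref{eq:G} and Corollary \ref{cor:weak}, for every $j$,
\[
\E\bigl[W(G(\Delta_jM),G(\Delta_jL))\wedge1\bigr]\le\E\bigl[g(\Delta_j(M-L))\wedge1\bigr]\le3C\delta.
\]
Hence $\limsup_{i,j\to\infty}\E[W(G(\Delta_iM),G(\Delta_jM))\wedge1]\le6C\delta$, and $\delta$ is arbitrary.

\emph{Step 3: local martingales.} Take $\tau_k$ as in \eqref{eq:loc}. On $\{\tau_k\ge t\}$ we have $\Delta_jM=\Delta_jM^{\tau_k}$ for all $j$, and the probability of this event tends to $1$.
\end{proof}

Tail estimates turn into moment estimates by the Garsia--Neveu lemma.

\begin{lemma}\label{lem:GN}
Let $u,v\ge0$ satisfy $\E(u-\lambda)^+\le C\,\E\,v\one_{\{u\ge\lambda\}}$ for all $\lambda\ge0$. Then $\|u\|_p\le Cp\|v\|_p$ for all $1\le p<\infty$.
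\end{lemma}

\begin{proof}
For $p=1$ take $\lambda=0$. For $p>1$ multiply by $p(p-1)\lambda^{p-2}$ and integrate over $(0,R)$ to get
\[
\E(u\wedge R)^p\le Cp\,\E\,v(u\wedge R)^{p-1}\le Cp\,\|v\|_p\|u\wedge R\|_p^{p-1}.
\]
Divide by the last factor, if it is nonzero, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the covariation form.} Define
\[
\cov{M}_t(x^*,y^*):=\int\langle x,x^*\rangle\langle x,y^*\rangle\ud\mu^M(x).
\]
This bilinear form has norm at most $|\mu^M|^2$. It satisfies \eqref{eq:cov} by Proposition \ref{prop:conv}, Lemma \ref{lem:W}(i), and \eqref{eq:scalar}. It is the covariance of the centered Gaussian measure $\mu^M$, so by \eqref{eq:G}
\begin{equation}\label{eq:Gamma}
\Gamma=|\mu^M|=\lim_{j\to\infty}g(\Delta_jM)\quad\text{in probability.}
\end{equation}

\emph{Step 2: martingales with $\E M^*<\infty$.} Put $m_j:=m(\Delta_jM)$ and $g_j:=g(\Delta_jM)$. Then $m_j\le M^*$ and $m_j\to M^*$ in $L^1$. Theorem \ref{thm:discrete} gives, for $\lambda>0$,
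\[
\Prob(g_j>\lambda)\le C\lambda^{-1}\E M^*,\qquad\E(g_j-\lambda)^+\le C\,\E\,M^*\one_{\{g_j>\lambda\}}.
\]
Thus $\sup_j\E(g_j-\lambda)^+\to0$ as $\lambda\to\infty$, which means that $(g_j)$ is uniformly integrable. By \eqref{eq:Gamma}, $g_j\to\Gamma$ in $L^1$, and a.s.\ along a subsequence.

Pass to the limit in \eqref{eq:tail} along this subsequence, using that $\limsup_j\one_{\{u_j>\lambda\}}\le\one_{\{u\ge\lambda\}}$ whenever $u_j\to u$. We obtain the hypothesis of Lemma \ref{lem:GN} for both $(u,v)=(M^*,\Gamma)$ and $(u,v)=(\Gamma,M^*)$. This proves \eqref{eq:main}.

\emph{Step 3: local martingales.} Take $\tau_k$ as in \eqref{eq:loc} and put $\Gamma_k:=\gamma(\cov{M^{\tau_k}}_t)$. By \eqref{eq:Gamma}, $\Gamma_k=\Gamma$ a.s.\ on $\{\tau_k\ge t\}$. On $\{\tau_k<t\}$, let $t_n$ be the first point of the $j$th partition strictly after $\tau_k$. Then $\Delta_jM^{\tau_k}$ differs from the truncation $(\Delta_jM)^n$ only in the $n$th entry, and admissibility of $g$ gives
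\[
g(\Delta_jM^{\tau_k})\le g(\Delta_jM)+\|M_{t_n}-M_{\tau_k}\|.
\]
The last term tends to $0$ as $j\to\infty$, by right continuity. So $\Gamma_k\le\Gamma$ and $\Gamma_k\to\Gamma$ a.s., and Fatou's lemma gives $\|\Gamma_k\|_p\to\|\Gamma\|_p$. Also $\|(M^{\tau_k})^*\|_p\uparrow\|M^*\|_p$. Apply Step 2 to $M^{\tau_k}$ and let $k\to\infty$.
\end{proof}

\begin{remark}
Lemma \ref{lem:W}(i) with $B(x,y)=x\otimes y$ shows that $\cov{M}_t$ is strongly measurable in the Banach space of bounded bilinear forms. Any separable set of forms is separated by countably many evaluations, so \eqref{eq:cov} determines such a random form up to a null set. In particular, $\cov{M}_t$ and $\mu^M$ do not depend on the chosen partitions.
\end{remark}

\section{A ramification: strong convergence of Riemann sums}\label{sec:ram}

Proposition \ref{prop:conv} and Lemma \ref{lem:W}(i) together give the following.

\begin{corollary}
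Let $M$ be a local martingale in a UMD space $X$, and let $B$ be a bounded bilinear map from $X\times X$ to a Banach space $Z$. As the mesh of the partition of $[0,t]$ tends to $0$,
\[
\sum_nB(M_{t_n}-M_{t_{n-1}},M_{t_n}-M_{t_{n-1}})\to B[\mu^M]
\]
in probability, in the norm of $Z$.
\end{corollary}

For $B(x,y)=x\otimes y$ this shows that $M$ has a quadratic variation in the projective tensor product of $X$ with itself.

Next let $L$ be a real-valued local martingale. Apply the corollary to $(M,L)$ in the UMD space $X\oplus_2\R$, with $B((x,a),(y,b))=bx$. It follows that
\[
\sum_n(L_{t_n}-L_{t_{n-1}})(M_{t_n}-M_{t_{n-1}})
\]
converges in probability in the norm of $X$. In \cite[Subsection 7.7]{Y} this convergence was obtained against each functional $x^*\in X^*$, and the strong version was left open.

\end{document}
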